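\documentclass[aps,onecolumn,amsmath,amssymb,noshowpacs]{revtex4}
\newcommand{\ket}[1]{\vert#1\rangle}
\newcommand{\bra}[1]{\langle#1\vert}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A linear key rate for coherent plug-and-play quantum key distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Coherent Plug \& Play Quantum Key Distribution, in which a client writes bits on the server's light with an intensity modulator alone, can deliver a key at a rate proportional to the link transmittance $\eta$. To this end the server switches the delay of its monitoring interferometer at random. Security holds against general attacks, for finite keys and threshold detectors, even if the eavesdropper supplies the light. No decoy states or phase randomization are needed. The rate reaches $0.14\,\eta$ bits per symbol on a noiseless link, whereas the standard Coherent One-Way protocol is limited to order $\eta^2$. With noise, it attains the Branciard--Gisin--Scarani expression, which was derived for restricted attacks only. We also show that, to tolerate a fixed visibility below one, of order $\log\log(1/\eta)$ different delays are necessary and sufficient for a linear rate.
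\end{abstract}
\maketitle

\section{Introduction}

Quantum key distribution (QKD) lets two distant users, Alice and Bob, create a secret key, because an eavesdropper, Eve, cannot learn it without disturbing the signals \cite{bb84}. In a network with many users, the equipment of each one should be as simple as possible. L\'opez Grande and Larotonda \cite{source} demonstrated a scheme of this kind by merging the Plug \& Play architecture \cite{pnp} with the Coherent One-Way (COW) protocol \cite{cow}. The laser, the interferometer and the detector belong to a server, and the client only erases one pulse from each pair. They estimated $2\times10^{-3}$ secret bits per pulse over 30~km, as an upper bound based on the restricted attacks of Ref.~\cite{bgs}. The same type of analysis, which predicts a rate linear in the transmittance $\eta$, was used for long-distance COW experiments \cite{korzh}.

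This prediction has since been refuted. Zero-error attacks limit the standard COW protocol to a rate $O(\eta^2)$ \cite{payo,trenyi}, and the nearly linear rates found for the countermeasures of Ref.~\cite{curty} are only upper bounds. The rates proven for COW variants are quadratic \cite{moroder,lavie,gao}, about $0.005\,\eta^2$ in Ref.~\cite{gao}, and a finite-key experiment has recently reached 100~km \cite{cao}. A rate of about $0.002\,\eta$ is reported in Ref.~\cite{shaban}, but that scheme adds a phase modulator to the emitter, and its analysis assumes collective attacks and approximates the coherent states by qubits. In all these variants the laser is Alice's. Linear rates are known with other resources, such as phase-randomized decoy states \cite{decoy} or a strong reference pulse \cite{koashi04}. The analyses of an untrusted Plug \& Play source in Ref.~\cite{zhao} rely on phase randomization.

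The present work obtains a linear rate against general attacks while keeping the client of Ref.~\cite{source}. We give a finite-key security proof in which Eve controls the source (Theorem~\ref{th:sec}). The resulting rate is exactly the expression of Ref.~\cite{bgs} that fails for the standard receiver (Theorem~\ref{th:rate}). A new attack shows that the number of delays used is of optimal order (Theorem~\ref{th:attack}). We know of no earlier proof of a linear rate for on--off keyed pulses with direct detection, even with a trusted laser.

The random delay is borrowed from the round-robin Differential Phase Shift (DPS) protocol \cite{rrdps} and its version with few delays \cite{snrdps}, both of which need phase modulation. Ref.~\cite{trenyi} already contrasts COW with these protocols, and we claim no novelty for the idea of comparing distant pulses. Related results are the tight scaling of DPS with the block length \cite{mizutani} and the use of random permutations in high-dimensional COW, whose proven rate remains quadratic \cite{sulimany}. Our proof follows the phase-error method \cite{koashi09,bouman}.

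\section{Description of the scheme}
\label{sec:scheme}

The server (Bob) sends a train of bright, mutually coherent pulses to the client (Alice). Two consecutive time slots form a symbol, $n$ symbols form a block, and a run consists of $N$ blocks. The classical channel is authenticated. Eve may replace the light in both directions by any quantum state, and may adapt what she sends to Alice to everything that Alice has returned so far.

\subsection{Pulse pattern and qubit writing}

For the $j$th symbol of a block Alice draws a uniform bit $x_j$. She transmits the slot $2j+x_j$, which we call \emph{lit}, and erases the other, which we call \emph{empty}. She then attenuates the light and returns it. A tap at her input feeds a power meter, as Ref.~\cite{source} already prescribes against Trojan Horse attacks. One reading per block is enough.

We model the client as a passive, linear and memoryless device. Each incoming photon is counted by the meter with probability $\rho$. An uncounted photon in mode $\lambda$, which specifies the slot, the polarization and so on, is returned with an amplitude $\sin\vartheta_{\lambda x}\in[0,\sqrt\tau]$ and is otherwise absorbed. This allows for a finite extinction ratio, provided that the modulator has no chirp. The transit time through the client exceeds one symbol, so a symbol enters completely before any part of it leaves.

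Alice fixes a number $M>1/\rho$. A block \emph{passes the meter} if its total count is at most $nk_0$. Here and below,
\begin{equation}
k_0=\frac{\rho M-1}{1-\rho},\qquad e^{-\bar\mu}=(1-\tau)^{M/2},\qquad \delta_0=\frac{1-e^{-\bar\mu}}{2}.
\end{equation}
For strong attenuation, $\bar\mu\simeq\tau M/2$ is the mean photon number of a returned pulse when the input is at the meter threshold.

\subsection{Qubit reading and monitoring lines}

With probability $1-q$, Bob switches a whole block to the data line, where he records which slots click. Otherwise he sends it to the monitoring line, a two-path interferometer with a detector at its destructive port. For such a test block he draws a distance $s\in\{1,\dots,n-1\}$ with probability $w(s)$ and a uniform $u\in\{-1,0,1\}$, and sets the delay to $2s+u$ slots.

The lit slots of symbols $j$ and $j+s$ then overlap if $x_{j+s}-x_j=u$. This has probability $1/3$ whatever the bits are. A click in an output bin where two such slots overlap is called an \emph{alarm}.

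We require $w(s)=w(n-s)$ and set $w(0)=0$. The matrix $A_{jk}=w(|j-k|)$ is then circulant, with unit row sums. We write $1-g$ for its largest eigenvalue on the vectors orthogonal to the constant one, and require $g>0$. A uniform $w$ has $g=n/(n-1)$.

Bob's settings stay private until the transmission ends, and his outgoing light does not depend on them. His interferometer has equal arm losses and is phase locked. His detectors are memoryless threshold detectors, blind to internal modes such as polarization. Their dark counts are treated as background light. This light and a receiver loss common to all settings are attributed to Eve. There is no bound on the number of photons that reach Bob.

\subsection{Key extraction}

The users fix in advance integers $\kappa\ge1$ and $\nu$, with $n\delta_0<\nu\le n-\kappa$, and a number $b>0$. They define
\begin{equation}
\delta=\frac{\nu+\kappa-1}{n},\qquad a=\frac{1-b+\sqrt{(1-b)^2+4b\delta}}{2}\in[0,1].
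\label{eq:a}
\end{equation}
After the transmission Bob announces his settings and the symbols, but not the slots, that clicked in the data line. Alice announces her bits in the test blocks and which blocks passed the meter. Her bits on the clicked data symbols are the raw key. She sends $L$ bits for error correction, including a two-universal hash of $\lceil\log_2(1/\epsilon)\rceil$ bits for verification.

From the corrected key Bob obtains, for each data symbol, a number $C_j$ that equals 1 if its lit slot clicked and 0 otherwise. A symbol is \emph{good} if $C_j=1$, its block passed the meter, and at most $\kappa$ symbols of that block clicked. Let $G$ be the number of good symbols in the run. Bob gives block $i$ the score
\begin{equation}
Y_i=\begin{cases}
\displaystyle a\sum_jC_j+\frac{2b}{g}\sum_{j<k}w(k-j)\,C_jC_k&\text{for a data block},\\[3mm]
\displaystyle \frac{12\,b\,(1-q)}{g\,q}\times(\text{number of alarms})&\text{for a test block}.
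\end{cases}
\label{eq:score}
\end{equation}
He accepts if the verification succeeds, $G\ge G_0$ and $\sum_iY_i\le Y_0$, where $G_0$ and $Y_0$ are fixed thresholds. Both users then compress the raw key to $\ell$ bits with a two-universal hash function.

\section{Discussion}

\subsection{Security against general attacks}

Let $h$ be the binary entropy, fix $\gamma\in(0,1)$, and put
\begin{gather}
P=\Big(\frac{n\delta_0}{\nu}\Big)^{\nu}\Big(\frac{n-n\delta_0}{n-\nu}\Big)^{n-\nu}\le e^{-2n(\nu/n-\delta_0)^2},\qquad c=n\Big(1+\frac{12b}{gq}\Big),\\
W_0=\frac{(1+\gamma)Y_0+(2c/\gamma)\ln(1/\epsilon)}{1-\gamma}+\kappa\Big(2NP+\ln\frac1\epsilon\Big).
\label{eq:W0}
\end{gather}

\begin{theorem}
\label{th:sec}
Suppose that $W_0\le G_0/2$ and
\begin{equation}
\ell\le G_0\big[1-h(W_0/G_0)\big]-L-2\log_2(1/\epsilon).
\label{eq:length}
\end{equation}
Then, for every attack, the final state is within trace distance $5\sqrt\epsilon$ of one in which the users either abort or share a uniform key independent of Eve.
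\end{theorem}

The proof is given in Appendices~\ref{app:client}--\ref{app:proof}. Its idea is to replace Alice's bits by qubits and to ask which of them would be found flipped in the conjugate basis. Since the client returns little light, at most a fraction $\delta$ of a block is flipped, whatever Eve injects. To learn the key she must steer Bob's photons into this small set. A high visibility, however, forces each photon to spread over the whole block. In the standard protocol this last step fails, because empty slots cut the chain of compared pulses.

\subsection{Secret key rate}

To evaluate the rate we need a model of normal operation, which plays no role in Theorem~\ref{th:sec}. Let Alice return coherent pulses of mean photon number $\mu$, and let $\eta$ include the receiver efficiency. We call the link \emph{Poissonian} if, given the pattern and the settings, the photon numbers in Bob's detection bins are independent Poisson variables with the following means. In the data line the mean is $I=(1-Q)\eta\mu$ for a lit slot and $Q\eta\mu$ for an empty one, so that $Q$ is the bit error rate. Where two lit slots overlap at delay $r$, the means at the two ports are $I(1\pm V_r)/2$. In all other bins the intensities add incoherently. The link has visibility at least $V$ if $V_r\ge V$ for every delay in use. Define
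\begin{gather}
\xi=(2V-1)e^{-\mu}-2\sqrt{V(1-V)(1-e^{-2\mu})},\\
K(\mu,Q,V)=(1-Q)\Big[1-h\Big(\frac{1-\xi}{2}\Big)\Big]-h(Q).
\label{eq:K}
\end{gather}

\begin{theorem}
\label{th:rate}
Fix $\mu>0$, $Q<1/2$ and $V$ such that $\xi>0$ and $K>0$, and fix $\sigma>0$. For all small enough $\eta$ and strong enough attenuation, there are parameters with $n=O(\log(1/\eta))$ and $O(\log\log(1/\eta))$ different delays that have the following property. On every Poissonian link with error rate $Q$ and visibility at least $V$, as $N\to\infty$, the run is accepted with probability tending to one and the secret key rate per symbol satisfies
\begin{equation}
R=\frac{\ell}{nN}\ge\eta\mu\,\big[K(\mu,Q,V)-\sigma\big].
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:rate}. Equation~(\ref{eq:K}) is the secret fraction that Refs.~\cite{bgs,korzh} assign to COW under restricted attacks. The same appendix gives an attack showing that its privacy amplification term cannot be reduced. The linear scaling is the best possible without repeaters \cite{plob}.

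The following numbers are direct evaluations of these formulas; no experiment or simulation is reported. For $Q=0$ and $V=1$, the choice $\mu=0.46$ gives $R\simeq0.14\,\eta$. For $Q=1\%$ and $V=0.98$, the choice $\mu=0.18$ gives $R\simeq0.044\,\eta$. This is about twenty times the rate reported in Ref.~\cite{shaban} for a $1\%$ misalignment.

Short blocks already give a large gain. Keep $Q=1\%$ and $V=0.98$, and take $\eta=10^{-3}$, a uniform $w$, $\bar\mu\simeq\mu$, a small $q$ and $N\to\infty$. With $n=64$, $\nu=9$, $\kappa=1$ and $\mu=0.035$, we find $P\simeq10^{-5}$, $W_0/G_0\simeq0.26$ and $R\simeq3\times10^{-6}$. At this loss $0.005\,\eta^2$ equals $5\times10^{-9}$. The example uses 127 delays, and an interferometer with 128 switchable delays has been operated \cite{li}. With $n=1024$, $\nu=113$, $\kappa=4$ and $\mu=0.15$, we find $W_0/G_0\simeq0.22$ and $R\simeq2.4\times10^{-5}$.

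For the values measured in Ref.~\cite{source}, $Q=6\%$ and $V=0.93$, Eq.~(\ref{eq:K}) is still positive and gives $R\simeq1.8\times10^{-3}\,\eta$ at $\mu=0.02$. This is well below the estimate made there, which was not a guarantee of secrecy.

\subsection{Number of delays}

It is natural to ask whether a fixed set of delays, combined with more decoy states or a finer analysis of the counts, would suffice. The following attack rules this out.

\begin{theorem}
\label{th:attack}
Let Alice emit any random on--off pattern of coherent pulses of intensity $\mu$. Let Bob have a data line and two-path interferometers with $d\ge1$ different delays, of any lengths. For $0<V<1$ put $m=\lceil1/(1-V)\rceil^{d}$, and assume $\eta\le32^{-(m-1)}$. If
\begin{equation}
\mu\ge32\,m\,\eta^{1/(m-1)},
\label{eq:mustar}
\end{equation}
then an intercept-resend attack reproduces exactly the statistics of a Poissonian link with transmittance $\eta$, no errors and visibility at least $V$.
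\end{theorem}

The proof is in Appendix~\ref{app:attack}. No key can be distilled from such statistics \cite{cll}. A protocol that works on every such link must therefore violate Eq.~(\ref{eq:mustar}). If it draws at most one bit per detection, its rate per slot is below $32\,m\,\eta^{1+1/(m-1)}$, which is not linear for any fixed $d$.

Suppose now that $d$ depends on $\eta$ and that the rate per slot is at least $R_0\eta$, with $R_0\le1$ a constant. Then either $\eta>32^{-(m-1)}$ or $32\,m\,\eta^{1/(m-1)}>R_0$. In both cases $\ln(1/\eta)<m\ln(32m/R_0)$, so that
\begin{equation}
d\ge(1-o(1))\,\frac{\ln\ln(1/\eta)}{\ln\lceil1/(1-V)\rceil}.
\end{equation}
This matches the order in Theorem~\ref{th:rate}. Both statements concern scaling, and their constants are not optimized.

\subsection{Non-idealities}

The improvement has a cost at the server. The switched interferometer is not self-referenced as in Ref.~\cite{source} and must be locked to the laser, although both sit in the same station. Any excess loss in it must be matched in the data line. Modulator chirp, pattern effects, dead time and attacks on the detectors lie outside the model of Sec.~\ref{sec:scheme}. As in any QKD system, dark counts eventually degrade $Q$ and $V$ and end the linear regime. The rate also remains below that of decoy-state BB84, which needs a more elaborate emitter.

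\section{Conclusions}

We have shown that a client with an on--off modulator, an attenuator and a power meter can distribute a key at a rate linear in the transmittance, using light that it does not trust. The proof covers general attacks, finite keys and threshold detectors. The quadratic limit of the COW protocol is thus due to its monitoring line, and is removed without enlarging the alphabet. The number of delays needed for this grows as $\log\log(1/\eta)$, and the added interferometric hardware is all at the server.

\appendix

\section{The client under arbitrary illumination}
\label{app:client}

We replace each bit $x_j$ by a qubit, prepared in $\ket+$, that controls the modulator. Measuring it later in the computational basis reproduces the protocol. If it is measured in the basis $\ket\pm$ instead, we call the outcome $\ket-$ a \emph{flip}.

\begin{lemma}
\label{lem:client}
Let each qubit be measured in the basis $\ket\pm$ right after its symbol is written. Given any history before a block, the probability that the block passes the meter and has at least $\nu$ flips is at most $P$.
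\end{lemma}

\emph{Proof.} Absorbed light never leaves the client, so we may choose any dilation of the loss. Let $V_x$ act on each photon of a symbol as
\[
\ket\lambda\mapsto\sqrt\rho\,\ket\lambda_{\rm meter}+\sqrt{1-\rho}\,\big(\sin\vartheta_{\lambda x}\ket\lambda_{\rm out}+\cos\vartheta_{\lambda x}\ket\lambda_{\rm abs}\big),
\]
with $\vartheta_{\lambda x}\in[0,\pi/2]$, and let $\Pi_k$ project on $k$ photons in the meter. The operators $V_x^\dagger\Pi_kV_{x'}$ conserve the photon number. On inputs with $m$ photons, $V_x^\dagger\Pi_kV_x=p_{k|m}=\binom mk\rho^k(1-\rho)^{m-k}$.

In $V_0^\dagger\Pi_kV_1$, each uncounted photon carries an additional diagonal operator with entries $\cos(\vartheta_{\lambda0}-\vartheta_{\lambda1})\ge\sqrt{1-\tau}$. Hence $V_0^\dagger\Pi_kV_1$ is Hermitian and at least $p_{k|m}(1-\tau)^{(m-k)/2}$. The measurement operator for $k$ counts and a flip therefore obeys
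\begin{equation}
\tfrac14(V_0-V_1)^\dagger\Pi_k(V_0-V_1)\le p_{k|m}\,\frac{1-(1-\tau)^{(m-k)/2}}{2}.
\label{eq:flip}
\end{equation}

Fix $t>0$ and let $f(y)=1+(e^t-1)[1-(1-\tau)^{y/2}]/2$ and $\zeta=f'(M)/f(M)$. Since $f$ is concave,
\[
f(y)\le f(M)[1+\zeta(y-M)]\le f(M)e^{\zeta(y-M)}.
\]
The first inequality at $y=0$ gives $\zeta<1/M<\rho$. As $e^\zeta\le1/(1-\zeta)$, the equation $\rho e^{-\beta}+(1-\rho)e^\zeta=1$ has a solution $\beta>0$, and
\[
\beta\le\ln\frac{\rho(1-\zeta)}{\rho-\zeta}\le\frac{\zeta(1-\rho)}{\rho-1/M}=\frac{\zeta M}{k_0}.
\]
Let $z\in\{0,1\}$ indicate a flip. By Eq.~(\ref{eq:flip}), every input state satisfies
\[
\mathbb E\,e^{tz-\beta k}\le\sup_m\sum_kp_{k|m}e^{-\beta k}f(m-k)\le f(M)e^{-\zeta M}\le f(M)e^{-\beta k_0}.
\]
This applies to the input of each symbol conditioned on all earlier outcomes, so the bounds multiply over a block. By Markov's inequality, the event $\sum z\ge\nu$, $\sum k\le nk_0$ has probability at most $e^{-t\nu}f(M)^n=e^{-t\nu}(1-\delta_0+\delta_0e^t)^n$. The minimum over $t$ is $P$. $\square$

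\section{An uncertainty relation for threshold detectors}
\label{app:bob}

Let $b_{j\lambda}$ annihilate a photon with internal mode $\lambda$ in the lit slot of symbol $j$ at Bob's input. Let $n_j$ be the photon number of that slot, and let $C_j$ now denote the projector on $n_j\ge1$. When slots $j$ and $k$ overlap, each photon in the modes $(b_{j\lambda}-b_{k\lambda})/\sqrt2$ reaches the alarm bin with probability $1/2$. If $n_-$ is the number of these photons, the alarm operator is $D_{jk}=1-2^{-n_-}$.

Define $S_j=\sum_\lambda b_{j\lambda}n_j^{-1/2}\otimes\ket\lambda$, taken to be zero on $n_j=0$, where the $\ket\lambda$ are orthonormal auxiliary vectors. Then $S_j^\dagger S_j=C_j$.

\begin{lemma}
\label{lem:pair}
$(S_j-S_k)^\dagger(S_j-S_k)\le4D_{jk}+2C_jC_k$.
\end{lemma}

\emph{Proof.} Both sides conserve $m=n_j+n_k$ and vanish for $m=0$. Let $m\ge1$, so that $C_j+C_k=1+C_jC_k$, and let $H=(S_j+S_k)^\dagger(S_j+S_k)\ge0$. The left side equals $2+2C_jC_k-H$, so the claim is
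\begin{equation}
H+4D_{jk}\ge2.
\label{eq:claim}
\end{equation}
The operators $J_+=\sum_\lambda b_{j\lambda}^\dagger b_{k\lambda}$ and $J_z=(n_j-n_k)/2$ generate an angular momentum with $J\le m/2$. We have $n_-=m/2-J_x$ and $S_j^\dagger S_k=n_j^{-1/2}J_+n_k^{-1/2}$, so each multiplet can be treated separately. If $J<m/2$, then $n_-\ge1$ and $4D_{jk}\ge2$, which gives Eq.~(\ref{eq:claim}).

If $J=m/2$, use the basis $\ket l$ with $n_j=l=0,\dots,m$. Since $\bra{l+1}J_+\ket l=\sqrt{(l+1)(m-l)}$,
\[
H=\sum_{l=0}^{m-1}(\ket l+\ket{l+1})(\bra l+\bra{l+1}).
\]
This is the signless Laplacian of a path, whose norm is $\Lambda=2+2\cos[\pi/(m+1)]$. It commutes with the reflection $l\to m-l$, which equals $(-1)^{n_-}$. For odd $n_-$ we again have $4D_{jk}\ge2$.

For even $n_-$ we have $4D_{jk}\ge3(1-\ket B\bra B)$, where $\ket B$ is the state with $n_-=0$. Its components are $B_l=[2^{-m}\binom ml]^{1/2}$. It remains to show $3\ket B\bra B\le1+H$, that is, $\bra B(1+H)^{-1}\ket B\le1/3$. Since $(1+H)^{-1}\le1-H/(1+\Lambda)$, it suffices that
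\begin{equation}
\bra BH\ket B\ge\tfrac23(1+\Lambda).
\label{eq:last}
\end{equation}
From $m/2=\bra BJ_+\ket B\le\frac{m+1}2\sum_lB_lB_{l+1}$ we get
\[
\bra BH\ket B=2-2^{1-m}+2\sum_lB_lB_{l+1}\ge2-2^{1-m}+\frac{2m}{m+1}.
\]
For $m=1,2,3$ this bound equals $2$, $17/6$ and $13/4$, while the right side of Eq.~(\ref{eq:last}) equals $2$, $8/3$ and $2+2\sqrt2/3$. For $m\ge4$ the bound exceeds $3.4$ and the right side is below $10/3$. $\square$

\begin{lemma}
\label{lem:block}
For every set $\mathcal Z$ of at most $\delta n$ symbols of a block,
\begin{equation}
\sum_{j\in\mathcal Z}C_j\le\Omega:=a\sum_jC_j+\frac bg\sum_{j<k}w(k-j)\,(4D_{jk}+2C_jC_k).
\end{equation}
\end{lemma}

\emph{Proof.} We use a two-projector argument of the kind familiar from time--frequency uncertainty relations \cite{donoho}. For a state $\Psi$, form the $n$-tuple $\psi$ of vectors $\psi_j=S_j\Psi$. Let $Z$ project such tuples on the components in $\mathcal Z$, and let $F$ project them on the constant tuples. Then $\|ZF\|^2=|\mathcal Z|/n\le\delta$.

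The operator $Z+bF$ equals $T^\dagger T$, where $T$ is the column with entries $Z$ and $\sqrt bF$. The diagonal blocks of $TT^\dagger$ have norms at most $1$ and $b$, and its off-diagonal blocks have norm at most $\sqrt{b\delta}$. The $2\times2$ matrix of these bounds has largest eigenvalue $a+b$, so $Z\le a+b(1-F)$. The definition of $g$ gives $1-F\le(1-A)/g$. Therefore
\[
\sum_{j\in\mathcal Z}\|\psi_j\|^2\le a\sum_j\|\psi_j\|^2+\frac bg\sum_{j<k}w(k-j)\|\psi_j-\psi_k\|^2 .
\]
Now use $\|\psi_j\|^2=\bra\Psi C_j\ket\Psi$ and Lemma~\ref{lem:pair}. $\square$

\section{Proof of Theorem~\ref{th:sec}}
\label{app:proof}

We use a standard concentration bound. Let $X_i\in[0,c']$ be revealed in sequence, let $X=\sum X_i$, and let $\bar X=\sum\mathbb E[X_i|\text{past}]$. For $0<\gamma\le1$, each of the inequalities
\begin{equation}
X\le(1+\gamma)\bar X+\frac{c'}\gamma\ln\frac1\epsilon,\qquad(1-\gamma)\bar X\le X+\frac{c'}\gamma\ln\frac1\epsilon
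\label{eq:conc}
\end{equation}
fails with probability at most $\epsilon$. Indeed, $e^y\le1+y+y^2$ for $|y|\le1$ implies $\mathbb E\exp\{[\pm\gamma X-(\pm\gamma+\gamma^2)\bar X]/c'\}\le1$, and Markov's inequality applies.

\emph{Equivalent protocol.} Nothing is announced during the transmission, so Bob's choices and measurements can be postponed to its end. Let $U_j$ exchange the two slots of symbol $j$ at Bob's input when Alice's qubit $j$ is in $\ket1$. In each data block, we apply all the $U_j$ and then record the clicks, leaving the qubits unmeasured. Since $U_j$ is controlled in the computational basis, it only relabels the slots as lit and empty. Test blocks are measured as in the real protocol, including their qubits.

Let $\mathcal R$ be the record of all settings, meter readings and outcomes. It determines the good symbols, the scores, and all announcements before error correction. We give Eve $\mathcal R$ and every system other than the good qubits. Measuring the data qubits in the computational basis yields the real raw key.

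\emph{Counting flips.} Suppose that the data qubits are instead measured in the basis $\ket\pm$ after the $U_j$, and let $W$ be the number of flips on good symbols. We claim that
\begin{equation}
\Pr\Big[\sum_iY_i\le Y_0\ \text{and}\ W>W_0\Big]\le3\epsilon.
\label{eq:phase}
\end{equation}
Let $\mathcal Z_i$ be the set of flips of data block $i$. Put $\Phi_i=\sum_{j\in\mathcal Z_i}C_j$ if $|\mathcal Z_i|\le\delta n$, and $\Phi_i=0$ for all other blocks, including test blocks.

Reveal the blocks one at a time. Given the past, the state of block $i$ does not depend on its setting. Write $\langle\cdot\rangle$ for expectations in this state after the $U_j$. In a test block each pair $j<k$ is compared with probability $w(k-j)/3$, whatever the bits are. The mean number of alarms is thus $\frac13\sum_{j<k}w(k-j)\langle D_{jk}\rangle$, and Eq.~(\ref{eq:score}) gives $\mathbb E[Y_i|\text{past}]=(1-q)\langle\Omega\rangle$.

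The projectors that determine $\mathcal Z_i$ act on the qubits, while $\Omega\ge0$ acts on the light. Applying Lemma~\ref{lem:block} to each value of $\mathcal Z_i$ gives $\mathbb E[\Phi_i|\text{past}]\le(1-q)\langle\Omega\rangle$. Both $\Phi_i$ and $Y_i$ lie in $[0,c]$. We apply the first inequality of Eq.~(\ref{eq:conc}) to $\Phi_i$ and the second to $Y_i$. Except with probability $2\epsilon$,
\begin{equation}
\sum_i\Phi_i\le\frac{(1+\gamma)\sum_iY_i+(2c/\gamma)\ln(1/\epsilon)}{1-\gamma}.
\label{eq:Phi}
\end{equation}

A block that contains good symbols has at most $\kappa$ clicked symbols. If it also has $|\mathcal Z_i|>\delta n$, then at least $\nu$ of its flips lie on symbols without a click. Let $N_*$ count the data blocks that pass the meter and have at least $\nu$ flips on such symbols. Then $W\le\sum_i\Phi_i+\kappa N_*$.

Now $U_j$ commutes with the projector on the vacuum of symbol $j$, and acts as the identity on that vacuum. The distribution of $N_*$ is therefore unchanged if all the $U_j$ are omitted. It is also unchanged if the qubits of the test blocks are measured in the basis $\ket\pm$. All qubit measurements can then be moved back to the time of writing, where Lemma~\ref{lem:client} applies. Equation~(\ref{eq:conc}) with $\gamma=c'=1$ gives $N_*\le2NP+\ln(1/\epsilon)$, except with probability $\epsilon$. Together with Eq.~(\ref{eq:Phi}), this proves Eq.~(\ref{eq:phase}).

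\emph{Privacy amplification.} For each record that meets both thresholds, let $\Psi_{\mathcal R}$ be the unnormalized, purified state of the good qubits and Eve. Let $\Psi'_{\mathcal R}$ be its projection on at most $W_0$ flips. By Eq.~(\ref{eq:phase}), $\sum_{\mathcal R}\|\Psi_{\mathcal R}-\Psi'_{\mathcal R}\|^2\le3\epsilon$. The trace distance between the two families is therefore at most $\sum_{\mathcal R}\|\Psi_{\mathcal R}\|\,\|\Psi_{\mathcal R}-\Psi'_{\mathcal R}\|\le\sqrt{3\epsilon}$.

Write $\Psi'_{\mathcal R}=\sum_z\ket z\ket{e_z}$ in the basis $\ket\pm$. The sum has at most $2^{Gh(W_0/G)}$ terms. If the good bits take the value $x$, Eve holds $\ket{e^x}=2^{-G/2}\sum_z(-1)^{x\cdot z}\ket{e_z}$. By the Cauchy--Schwarz inequality,
\[
\ket{e^x}\bra{e^x}\le2^{-G[1-h(W_0/G)]}\sum_z\ket{e_z}\bra{e_z}.
\]
The quantity $G[1-h(W_0/G)]$ increases with $G\ge G_0$. For the projected family, Eve thus guesses the raw key with probability at most $2^{-G_0[1-h(W_0/G_0)]}$. Error correction multiplies this by at most $2^L$. Restricting the unnormalized state to the event that Bob decodes correctly cannot increase it.

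The leftover hash lemma \cite{lhl} states that, for a possibly subnormalized state with guessing probability $p_g$, a two-universal hash of $\ell$ bits is within trace distance $\frac12(2^\ell p_g)^{1/2}$ of a uniform key independent of Eve. By Eq.~(\ref{eq:length}) this is at most $\epsilon/2$. Returning to $\Psi_{\mathcal R}$ in both the real and the ideal state adds $2\sqrt{3\epsilon}$. When Bob decodes correctly, the keys agree and he computes the true $G$ and $Y_i$. He accepts a wrong string with probability at most $\epsilon$. The total is $2\sqrt{3\epsilon}+3\epsilon/2\le5\sqrt\epsilon$. $\square$

\section{Proof of Theorem~\ref{th:rate}}
\label{app:rate}

\emph{Parameters.} Fix a small $\Delta>0$ and take
\[
\bar\mu=\mu+\Delta,\quad q=\Delta,\quad n=\lceil\Delta^{-2}\ln(1/\eta)\rceil,\quad\nu=\lceil n(\delta_0+\Delta)\rceil,\quad\kappa=\lceil n\Delta\rceil .
\]
Then $P\le\eta^2$, and $\delta\to\delta_0+2\Delta$ as $\eta\to0$. As $\tau\to0$ at fixed $\mu$, the meter count in normal operation is a Poisson variable whose mean diverges. The ratio of the threshold to this mean tends to $\bar\mu/\mu>1$. We choose $\tau$ so small that a block fails the meter with probability at most $\eta$.

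\emph{Delays.} We use random generators, as in the Alon--Roichman theorem \cite{alon}. Draw $d'=\lceil2\Delta^{-2}\ln n\rceil$ independent uniform distances $s_i\in\{1,\dots,n-1\}$, and let $w$ be the empirical distribution of the $s_i$ and the $n-s_i$. The nontrivial eigenvalues of $A$ are $d'^{-1}\sum_i\cos(2\pi ks_i/n)$ for $k=1,\dots,n-1$, and each has mean $-1/(n-1)$. By Hoeffding's inequality, each exceeds $\Delta$ with probability at most $e^{-d'\Delta^2/2}\le1/n$. Some choice therefore has $g\ge1-\Delta$. It uses at most $6d'=O(\log\log(1/\eta))$ delays.

\emph{Rate.} On the link, $\mathbb EC_j=1-e^{-I}\le I$, and an overlap gives an alarm with probability at most $I(1-V)/2$. Since $\sum_{j<k}w(k-j)=n/2$,
\[
\mathbb EY_i\le(1-q)\,nI\,\big[a+(b/g)(1-V+I)\big].
\]
Given a click, the probability that at least $\kappa$ other symbols of the block click is at most $n\eta\mu/\kappa\le\eta\mu/\Delta$. The mean number of good symbols per block is thus $(1-q)nI[1-O(\eta)]$.

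The blocks are independent. As $N\to\infty$, thresholds arbitrarily close to these values are met with probability tending to one, and $\gamma$ can be taken arbitrarily small. The term $2\kappa NP$ in Eq.~(\ref{eq:W0}) is $O(\eta)\,G_0$. Hence we can arrange that
\begin{equation}
W_0/G_0\le a+(b/g)(1-V)+O(\eta).
\label{eq:ratio}
\end{equation}
Double clicks have probability $O(\eta^2)$. By the Slepian--Wolf theorem, $L=(1-q)nN\eta\mu\,[h(Q)+o(1)]$ bits suffice for error correction, where $o(1)$ refers to $\eta\to0$.

It remains to choose $b$. Put $\cos2\theta=e^{-\mu}$ and $\cos^2\varphi=V$, with both angles in $[0,\pi/4)$, so that $\xi=\cos(2\theta+2\varphi)$. As $\Delta\to0$ we have $\delta\to\sin^2\theta$, and the lower bound on $g$ tends to 1. For $V<1$ take $b=\sin(2\theta+2\varphi)/\sin2\varphi$. By the law of cosines, the square root in Eq.~(\ref{eq:a}) tends to $\sin2\theta/\sin2\varphi$, and
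\[
a+b\sin^2\varphi\to\frac12-\frac{\sin(2\theta+2\varphi)\cos2\varphi-\sin2\theta}{2\sin2\varphi}=\frac{1-\xi}2<\frac12 .
\]
For $V=1$ the same value is approached as $b\to\infty$. Inserting Eq.~(\ref{eq:ratio}) in Eq.~(\ref{eq:length}), and choosing first $\Delta$ and then $\eta$ small enough, proves the theorem. $\square$

\emph{A matching attack.} We adapt the attack of Ref.~\cite{bgs}. Let $p=1-e^{-\eta\mu}$ and $\cos2\theta'=e^{-(1-\eta)\mu}$. Give Eve a four-level probe, and write $\ket{v_x(\alpha)}=\cos\alpha\ket0+(-1)^x\sin\alpha\ket1$. She maps the symbol with bit $x$ to
\[
\sqrt{1-p}\,\ket{\rm vac}\ket{v_x(\theta')}+\sqrt{p(1-Q)}\,\ket{\rm lit}\ket{v_x(\theta'+\varphi)}+\sqrt{pQ}\,\ket{\rm empty}\ket{2+x},
\]
where $\ket{\rm lit}$ and $\ket{\rm empty}$ hold one photon in the corresponding slot. The map preserves the overlap $e^{-\mu}$ of the two symbols, so it is physical. To leading order in $\eta$ it gives the detection rate $\eta\mu$, the error rate $Q$, and the visibility $V$ at every delay. Eve's Holevo information per detected bit tends to $Q+(1-Q)h[(1-\xi)/2]$, which is the amount removed in Eq.~(\ref{eq:K}).

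\section{Proof of Theorem~\ref{th:attack}}
\label{app:attack}

The attack extends sequential attacks \cite{waks,payo} from runs of consecutive pulses to sets adapted to all the delays $r_1,\dots,r_d$. As in those attacks, Eve knows the optical phase and may delay the signals. Let $k_*=\lceil1/(1-V)\rceil$ and
\[
\mathcal F=\{k_1r_1+\dots+k_dr_d:\ k_i=0,\dots,k_*-1\},\qquad|\mathcal F|\le m.
\]
For each $i$, every maximal arithmetic progression of step $r_i$ in $\mathcal F$ has at least $k_*$ elements, and only its last element has no successor. Therefore
\begin{equation}
|\mathcal F\cap(\mathcal F+r_i)|\ge(1-1/k_*)|\mathcal F|\ge V|\mathcal F|.
\label{eq:folner}
\end{equation}

Suppose first that $\mu\le2m$. Eve splits each slot into $m$ equal parts and assigns one part to each translate $\mathcal F+t$ that contains the slot. On each part she unambiguously discriminates the vacuum from the coherent state. This succeeds with probability $1-e^{-\mu/2m}\ge\mu/4m$ for either state. Slots outside the transmission are treated as empty.

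Call a translate \emph{resolved} if all its measurements succeed. These events are independent of each other and of the pattern. Each has probability at least
\[
(\mu/4m)^m\ge(\mu/4m)\,8^{m-1}\eta\ge\eta\mu\ge1-e^{-\eta\mu},
\]
where we used Eq.~(\ref{eq:mustar}) and $8^{m-1}\ge4m$ for $m\ge2$. Eve can thus draw, for each $t$, an independent Poisson number of mean $\eta\mu$ that is zero whenever $\mathcal F+t$ is unresolved.

She prepares that many photons, each in the uniform superposition of the slots of $\mathcal F+t$, and gives every photon its own internal mode. She blocks the slots that she found to be empty and sends the rest to Bob. The photons are distinguishable and their numbers are Poisson variables, so the counts in Bob's bins are independent Poisson variables. An empty slot receives nothing. A lit slot belongs to $|\mathcal F|$ translates and has mean photon number $\eta\mu$. Two lit slots at distance $r_i$ share $|\mathcal F\cap(\mathcal F+r_i)|$ translates, so by Eq.~(\ref{eq:folner}) they interfere with visibility at least $V$.

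If $\mu>2m$, Eve first splits the train into equal copies with intensities in $[m,2m]$. Each copy satisfies Eq.~(\ref{eq:mustar}), because $\eta\le32^{-(m-1)}$. She attacks the copies independently and sends all the photons, and the Poisson means add. $\square$

\end{document}
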